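\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\MI}{\operatorname{I}}
\def\bfu{\mathbf U}
\def\uu{\mathcal U}
\def\uuu{\overline{\mathcal U}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Two-dimensional sets of finite and countable multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 28A80, 11B30}
\keywords{Beta-expansion, univoque set, multiple expansions, sumset, Hausdorff dimension.}

\begin{abstract}
Let $\bfu_k$ be the set of couples $(x,q)$ such that $x$ has exactly $k$ expansions in base $q$. De Vries and Komornik proved that $\bfu_1$ is a null set of Hausdorff dimension two. We extend this to every $k\le\aleph_0$, and we compute the dimension in each strip $M<q<M+1$. It is two for finite $k$, and $\log\lfloor (M+2)^2/4\rfloor/\log(M+1)$ for $k=\aleph_0$.

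We also find the dimension of the part of $\bfu_{\aleph_0}$ with $q\le t$, for every $t\le2$. The upper bounds rest on a rigidity property of sumsets contained in univoque sets.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

An \emph{expansion} of a real number $x$ in a base $q>1$ is a sequence $c=(c_i)$ of integers $0\le c_i<q$ such that
\[
x=\pi_q(c):=\frac{c_1}{q}+\frac{c_2}{q^2}+\cdots .
\]
The expansions of $x$ form a compact set, so their number is finite, $\aleph_0$ or $2^{\aleph_0}$. For $k\in\NN\cup\set{\aleph_0}$, where $\NN=\set{1,2,\ldots}$, let $\bfu_k$ be the set of couples $(x,q)$ for which this number is $k$. For a set $Q$ of bases we write $\bfu_k(Q):=\bfu_k\cap(\RR\times Q)$.

De Vries and Komornik \cite{DVK} showed that the \emph{two-dimensional univoque set} $\bfu_1$ and its closure are Lebesgue null sets of Hausdorff dimension two, and that this closure is a Cantor set. Our aim is to extend the metric part of their theorem to all multiplicities below the continuum, and to each alphabet separately. The bases in $Q_M:=(M,M+1)$ use the alphabet $\set{0,\ldots,M}$. Put
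\[
s_M:=\frac{\log\lfloor (M+2)^2/4\rfloor}{\log(M+1)},\qquad M\in\NN .
\]
Thus $s_1=1$, $s_2=\log4/\log3$, $s_3=\log6/\log4$, and $s_M$ tends to $2$ from below.

\begin{theorem}\label{t11}
Let $M\in\NN$.
\begin{itemize}
\item[\rm (i)] For finite $k$, the set $\bfu_k(Q_M)$ has Hausdorff dimension two, and its closure is a Lebesgue null set.
\item[\rm (ii)] The set $\bfu_{\aleph_0}(Q_M)$ has Hausdorff dimension $s_M$, and its $s_M$-dimensional Hausdorff measure is zero.
\item[\rm (iii)] For every $k\in\NN\cup\set{\aleph_0}$, the set $\bfu_k$ is a Lebesgue null set of Hausdorff dimension two.
\end{itemize}
\end{theorem}

In the classical range $q\le 2$ we can be more precise. Let $\cB_k$ be the projection of $\bfu_k$ onto the $q$-axis, let $\uu_q:=\set{x:(x,q)\in\bfu_1}$, and put $D(q):=\dim_H\uu_q$. We have $D(q)<1$ for non-integer $q$ \cite[Proposition 4.1]{DVK}, and $D$ is continuous on each $(M,M+1]$ \cite{KKL}, \cite{AK}.

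\begin{theorem}\label{t12}
For every $1<t\le2$ we have
\[
\dim_H\bfu_{\aleph_0}((1,t])=\dim_H\bigl(\cB_{\aleph_0}\cap(1,t]\bigr)=\max_{1<q\le t}D(q).
\]
\end{theorem}

In particular, $\cB_{\aleph_0}\cap(1,2)$ is a null set of dimension one.

Earlier work on multiple expansions concerns sections and projections of the sets $\bfu_k$. Erd\H os and Jo\'o \cite{EJ} found uncountably many bases in which $1$ has any prescribed number $k\le\aleph_0$ of expansions. Sidorov \cite{Si} began the systematic study of $\cB_k$. For $M=1$, the dimension in Theorem~\ref{t11}(i) is essentially contained in his Theorem 4.4. Baker and Bender \cite{BB} gave explicit intervals in $\cB_k$ for finite $k\ge3$. Baker and Zou \cite{BZ} bounded the dimension of almost every section of $\bfu_k$ by $\max\set{0,2D(q)-1}$ for finite $k\ge2$. The small elements of $\cB_{\aleph_0}$ were studied by Baker \cite{Ba}. For transversal families of self-similar sets, Simon and Xiao \cite{SX} gave a lower bound for the dimension of the set of parameters admitting a point with infinitely many codings. The main novelty of the present paper is the case $k=\aleph_0$, for which we know of no earlier dimension formula.

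Both theorems depend on the following upper bound. For $q\in Q_M$ put
\[
g:=\min\set{\frac{q+1}2,\ \Bigl\lfloor \frac M2\Bigr\rfloor+1},\quad G:=q+1-g,\quad
\tau(q):=\begin{cases}s_MD(q)&\text{if }M\le2,\\ \log(gG)/\log q&\text{if }M\ge3.\end{cases}
\]

\begin{theorem}\label{t13}
We have $\tau(q)<s_M$ for all $q\in Q_M$, and
\[
\dim_H\bfu_{\aleph_0}(Q)\le\sup_{q\in Q}\tau(q)\quad\text{for every nonempty set }Q\subset Q_M.
\]
\end{theorem}

The idea is as follows. Infinitely many expansions place $(x,q)$ on infinitely many families of curves with nearly equal directions. At small scales this produces sumsets $A+B$ inside the univoque set. For all bases outside a set of dimension zero, a largest such sumset must come from adding digit sequences without carries. The number $\lfloor(M+2)^2/4\rfloor$ is the largest value of $|A||B|$ for sets of integers with $A+B\subset\set{0,\ldots,M}$.

Section~\ref{s2} collects some tools, and Section~\ref{s3} treats sumsets. Theorems~\ref{t13}, \ref{t12} and \ref{t11} are proved, in this order, in Sections~\ref{s4}, \ref{s5} and \ref{s6}.

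\section{Separation, transversality and entropy}\label{s2}

Fix $M$. If $q<\varphi:=(1+\sqrt5)/2$, then every interior point of $[0,1/(q-1)]$ has a continuum of expansions \cite{EJK}. We therefore consider only bases $q\in Q_M$ with $q\ge\varphi$. Put
\[
\kappa=\kappa(q):=\frac M{q-1}-1\in(0,1),\qquad J_q:=[0,1+\kappa].
\]
The numbers having an expansion are those of $J_q$. We denote the shift by $T$, and we call the sequences $T^nc$ the \emph{tails} of $c$. For a finite word $w$ we write $\pi_q(w):=\pi_q(w0^\infty)$. Replacing each digit $c_i$ by $M-c_i$ changes $\pi_q(c)$ into $1+\kappa-\pi_q(c)$. The functions $q\mapsto\pi_q(c)$ have uniformly bounded first and second derivatives.

The number $\pi_q(c)$ has another expansion first differing from $c$ at place $n$ if and only if
\begin{equation}\label{21}
c_n<M\ \text{and}\ \pi_q(T^nc)\ge1,\qquad\text{or}\qquad c_n>0\ \text{and}\ \pi_q(T^nc)\le\kappa .
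\end{equation}
The new digit is $c_n+1$ in the first case and $c_n-1$ in the second. Set
\[
V_q:=\set{c:\ \kappa\le\pi_q(T^nc)\le1\text{ for all }n\ge0},\qquad K_q:=\pi_q(V_q),
\]
and let $W_n(q)$ be the set of prefixes of length $n$ of the subshift $V_q$. The set of couples $(c,q)$ with $c\in V_q$ is relatively closed.

By \eqref{21}, every unique expansion other than $0^\infty$ and $M^\infty$ has a tail in $V_q$. Indeed, if a tail has value less than $1$ and starts with $M$, then the next tail has value less than $q-M<1$; the lower bound is symmetric. Moreover, $K_q\setminus\uu_q$ is countable. We have (see \cite{KKL})
\begin{equation}\label{22}
D(q)=\dim_HK_q=\lim_{n\to\infty}\frac{\log|W_n(q)|}{n\log q}.
\end{equation}

A set is \emph{$\alpha$-porous} if every interval contains a subinterval, $\alpha$ times as long, that misses the set. It is \emph{porous} if this holds for some $\alpha>0$.

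\begin{lemma}\label{l21}
If $c,c'\in V_q$ first differ at place $n$ and $c_n>c_n'$, then $\pi_q(c)-\pi_q(c')\ge\kappa q^{-n}$. The set $K_q$ is porous.
\end{lemma}

\begin{proof}
We have $q^n(\pi_q(c)-\pi_q(c'))\ge1+\kappa-1$. Hence, for each $n$, the set $K_q$ is covered by intervals of length at most $q^{-n}$ with mutual distances at least $\kappa q^{-n}$.
\end{proof}

The next lemma is a transversality estimate in the sense of \cite{So}.

\begin{lemma}\label{l22}
If two expansions $c,c'$ of the same number in base $q$ first differ at place $r$, then
\[
\gamma q^{-r}\le\Bigl|\frac{d}{dq}\bigl(\pi_q(c)-\pi_q(c')\bigr)\Bigr|\le\gamma^{-1}q^{-r},
\]
where $\gamma>0$ is uniform for $q$ in compact subsets of $Q_M\cap[\varphi,\infty)$.
\end{lemma}

\begin{proof}
With $\lambda=1/q$ the difference equals $\pm\lambda^rf(\lambda)$, where $f(\lambda)=\sum_{i\ge0}e_i\lambda^i$, $e_0\ge1$ and $|e_i|\le M$. Since $f(\lambda)=0$, it suffices to bound $|f'(\lambda)|$ from below. We have
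\[
-\lambda f'(\lambda)=\sum_{i\ge0}(3-i)e_i\lambda^i\ge3-M\Bigl(2\lambda+\lambda^2+\frac{\lambda^4}{(1-\lambda)^2}\Bigr).
\]
The right side is positive if $M=1$ and $\lambda\le5/8$, and also if $M\ge2$ and $\lambda<1/M$.
\end{proof}

Let $E$ be the set of bases $q$ for which there is \emph{no} $R\in\NN$ with the following property: for all $n\ge1$ and all nonzero polynomials $P$ of degree less than $n$ with integer coefficients in $[-2M,2M]$,
\begin{equation}\label{23}
|P(q)|\ge q^{-Rn}.
\end{equation}
This is a form of Hochman's exponential separation \cite{H}, and the following fact is standard.

\begin{lemma}\label{l23}
We have $\dim_HE=0$.
\end{lemma}

\begin{proof}
Apply Jensen's formula to the reciprocal polynomial of $P$. It shows that $P$ has at most $\ell=\ell(M)$ zeros of modulus at least $1.1$. The other zeros are at distance at least $1/2$ from $q$. Hence $|P(q)|\ge2^{-n}\min\set{1,d}^\ell$, where $d$ is the distance from $q$ to the nearest zero.

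If $q\in E$ is transcendental, then for each $R$ the inequality \eqref{23} fails for infinitely many $n$. For large $R$ it follows that, for infinitely many $n$, the base $q$ lies within $(2\varphi^{-R})^{n/\ell}$ of one of at most $n(4M+1)^n$ points. Thus $\dim_HE=O(1/R)$.
\end{proof}

We write $H$ for Shannon entropy and $\MI$ for mutual information. A \emph{rectangle} is a product set $\mathcal X\times\mathcal Y$.

\begin{lemma}\label{l24}
For every $N$ there is a constant $C$ with the following property. If $X$ and $Y$ take at most $N$ values each, and every rectangle in the support of $(X,Y)$ has at most $S$ elements, then
\[
H(X,Y)\le\log S+1+C\MI(X;Y).
\]
\end{lemma}

\begin{proof}
Fix one of the finitely many nonempty sets $\Gamma\subset\set{1,\ldots,N}^2$, and let $S$ be the size of its largest rectangle. The laws carried by $\Gamma$ with $H(X,Y)\ge\log S+1$ form a compact set containing no product law. On this set $\MI(X;Y)$ is bounded away from zero, while $H(X,Y)\le2\log N$.
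\end{proof}

Finally, we use a theorem of Rossi and Shmerkin \cite[Proposition 3.2]{RS}, which they derive from Shmerkin's inverse theorem \cite{Sh}. For uniform measures it reads as follows. Given $\alpha,\theta>0$, there is $\eta_0>0$ such that, for large $m$,
\begin{equation}\label{24}
\|1_Y*1_Z\|_{\ell^2}\le2^{-\eta_0m}|Y|^{1/2}|Z|
\end{equation}
whenever $Y,Z\subset2^{-m}\ZZ\cap[0,1)$, the set $Y$ is $\alpha$-porous, and $|Z|>2^{\theta m}$.

A set is \emph{$\eps$-separated} if its points have mutual distances at least $\eps$.

\begin{lemma}\label{l25}
Let $K\subset[0,1]$ be porous and $\theta>0$. There is $\eta>0$ such that the following holds for small $\eps$ and all $b\ge1$. Suppose that each of $Y,Y'$ lies in a translate of $K+[-\eps,\eps]$ and can be covered by at most $\eps^{-\eta}b$ intervals of length $\eps$. Let $Z$ be $\eps$-separated, and suppose that $(Y+z)\cap Y'$ contains an $\eps$-separated set of at least $b$ points for every $z\in Z$. Then $|Z|\le\eps^{-\theta}$.
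\end{lemma}

\begin{proof}
After translations we may assume that $Y,Y'\subset K+[-\eps,\eps]$, so that $Z\subset[-2,2]$. Choose $m$ with $\eps/16<2^{-m}\le\eps/8$. Round the sets $(Y+1)/8$, $(Z+2)/8$ and $(Y'+3)/8$ down to $2^{-m}\ZZ$, obtaining $\hat Y$, $\hat Z$ and $\hat Y'$. Then $|\hat Z|=|Z|$ and $|\hat Y|,|\hat Y'|\le3\eps^{-\eta}b$. The set $\hat Y$ is $\alpha$-porous, with $\alpha$ depending only on $K$.

The sum of $1_{\hat Y}*1_{\hat Z}$ over $\hat Y'\cup(\hat Y'-2^{-m})$ is at least $b|Z|$. If $|Z|>\eps^{-\theta}$, then the Cauchy--Schwarz inequality and \eqref{24}, with $\theta/2$ in place of $\theta$, give
\[
b|Z|\le5\eps^{-\eta}2^{-\eta_0m}b|Z|.
\]
This is impossible for $\eta=\eta_0/2$ and small $\eps$.
\end{proof}

\section{Sumsets in univoque sets}\label{s3}

We first consider addition without carries. We use the inequality of Woodall \cite{W} and of Hajela and Seymour \cite{HS}:
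\begin{equation}\label{31}
|\cA||\cB|\le|\cA+\cB|^{s_2}\quad\text{for all }\cA,\cB\subset\set{0,1}^d.
\end{equation}
Its sharp extension to larger cubes, due to Gon\c calves and Radchenko \cite{GR}, has the exponents $s_M$ with $M$ even. We do not need it, since for $M\ge3$ we can exploit the order structure of $W_n(q)$.

\begin{lemma}\label{l31}
We have $D(q)\le\tau(q)<s_M$. If $\cA,\cB\subset\ZZ^n$ are nonempty and $\cA+\cB\subset W_n(q)$, then $|\cA||\cB|\le q^{\tau(q)n+o(n)}$.
\end{lemma}

\begin{proof}
Translating $\cA$ and $\cB$ in opposite directions, we may assume that all their coordinates are nonnegative. Let $a_t$ and $b_t$ be the largest $t$-th coordinates in $\cA$ and $\cB$. Then $a_t+b_t\le M$.

\medskip\emph{The case $M\le2$.} The first assertion holds because $s_M\ge1$ and $D(q)<1$. Let $\Lambda$ be the set of $t$ with $a_t=b_t=1$; it is empty if $M=1$. Split $\cA$ and $\cB$ into classes $\cA_u$ and $\cB_v$ according to their coordinates outside $\Lambda$. Since $a_tb_t=0$ outside $\Lambda$, the sets $\cA_u+\cB_v$ are pairwise disjoint. By \eqref{31},
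\[
|W_n(q)|\ge\sum_{u,v}(|\cA_u||\cB_v|)^{1/s_M}\ge(|\cA||\cB|)^{1/s_M},
\]
and we conclude by \eqref{22}.

\medskip\emph{The case $M\ge3$.} Note that $G\ge g$ and $gG\ge(M+1)^2/4\ge M+1$. In particular, $\tau(q)>1>D(q)$.

For $0\le t\le n$, let $N_t(x)$ be the number of distinct suffixes $w_{t+1}\ldots w_n$ of words of $\cA$ with $\pi_q(w_{t+1}\ldots w_n)\le x$. Let $\alpha_t$ be the largest value of such a suffix. Then $\alpha_t\le q\alpha_{t-1}$. Primes will denote the corresponding objects for $\cB$. By the definition of $V_q$ we have $\alpha_t+\alpha_t'\le1$.

By backward induction we construct $\xi_t\in[0,\alpha_t]$ and $r_t\in[1,a_t+1]$ such that
\begin{equation}\label{32}
N_t(x)\le P_t\bigl(1-(\xi_t-x)_+\bigr)\quad\text{for all }x\ge0,\qquad P_t:=r_{t+1}\cdots r_n.
\end{equation}
Start with $\xi_n=0$ and $P_n=1$. If \eqref{32} holds for $t$, then
\[
N_{t-1}(x)\le\sum_{i=0}^{\min\set{a_t,\lfloor qx\rfloor}}N_t(qx-i)\le P_t\min\set{a_t+1,\ qx+1-\xi_t}.
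\]
Put
\[
z:=\min\set{\alpha_{t-1},\frac{a_t+\xi_t}q},\qquad r_t:=qz+1-\xi_t,\qquad \xi_{t-1}:=z\min\set{1,\frac q{r_t}}.
\]
Then $1\le r_t\le a_t+1$. Since $N_{t-1}$ is constant on $[\alpha_{t-1},\infty)$, we obtain
\[
N_{t-1}(x)\le P_t\bigl(r_t-q(z-x)_+\bigr)\le P_tr_t\bigl(1-(\xi_{t-1}-x)_+\bigr).
\]
This completes the induction.

Set $\rho_t:=q\xi_{t-1}+1-\xi_t$. If $r_t\le q$, then $\rho_t=r_t$. Otherwise $\rho_t=r_t-(r_t-q)\xi_{t-1}\ge q$. We claim that
\begin{equation}\label{33}
\log(r_tr_t')\le\log(gG)+\frac{\rho_t+\rho_t'-q-1}G .
\end{equation}
If $r_t>q$, then $a_t=M$ and $b_t=0$, so $r_t'=\rho_t'=1$. In this case \eqref{33} follows from $r_t\le M+1\le gG$. The case $r_t'>q$ is symmetric.

In the remaining case assume that $r_t\le r_t'\le q$. Then $r_t\le\lfloor M/2\rfloor+1$, so either $g=G$ or $r_t\le g$. By concavity of the logarithm,
\[
\log\frac{r_tr_t'}{gG}\le\frac{r_t-g}g+\frac{r_t'-G}G\le\frac{r_t+r_t'-q-1}G .
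\]
This proves \eqref{33}.

Writing $\zeta_t:=\xi_t+\xi_t'\in[0,1]$, we have
\[
\rho_t+\rho_t'-q-1=q\zeta_{t-1}-\zeta_t+1-q\le\zeta_{t-1}-\zeta_t.
\]
Summing \eqref{33} over $t$ gives $|\cA||\cB|\le P_0P_0'\le e(gG)^n$.

It remains to show that $gG<q^{s_M}$. Equality holds at $q=M+1$. For both parities of $M$ we have
\[
\frac{d\log(gG)}{d\log q}=\frac qG\ge2-\frac4{M+3}\quad\text{on }Q_M.
\]
On the other hand, $(M+1)^2\ge\frac83\lfloor(M+2)^2/4\rfloor$ and $(8/3)^{M+3}>(M+1)^4$ for $M\ge3$. Hence $s_M<2-4/(M+3)$. Therefore $\log(gG)-s_M\log q$ is strictly increasing, and so it is negative on $Q_M$.
\end{proof}

For $0<\delta\le1$, let $S_q(\delta)$ be the largest value of $|A||B|$ for $\delta$-separated sets $A,B\subset\RR$ satisfying $A+B\subset K_q+[-\delta,\delta]$. Clearly $S_q(\delta)=O(\delta^{-2})$.

\begin{proposition}\label{p32}
If $q\notin E$, then
\[
\sigma:=\limsup_{\delta\to0}\frac{\log S_q(\delta)}{\log(1/\delta)}\le\tau(q).
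\]
\end{proposition}

\begin{proof}
Take $R$ as in \eqref{23}, and let $\delta\to0$ along a sequence realizing the upper limit. Let $n$ be the largest integer with $\delta\le q^{-(R+1)n}$, and put $\eps:=q^n\delta$. Then $\eps\le q^{-Rn}$, and $\log(1/\eps)$ is comparable with $n$. Let $A,B$ be extremal for $S_q(\delta)$.

\medskip\emph{Step 1: decomposition.} Cut $A$ and $B$ into pieces by a grid of mesh $\kappa q^{-n}/4$. By the pigeonhole principle we may select pieces $A_i$ $(i\in\cI)$ and $B_j$ $(j\in\cJ)$, and integers $a,b\ge1$, with the following properties. Distinct selected pieces of the same set are at distance at least $4q^{-n}$, we have $|A_i|\ge a$ and $|B_j|\ge b$, and
\begin{equation}\label{34}
|\cI||\cJ|ab\ge\delta^{-\sigma}e^{-o(n)}.
\end{equation}

For large $n$, Lemma~\ref{l21} shows that all points of $K_q$ within distance $\delta$ of $A_i+B_j$ have the same prefix $w_{ij}\in W_n(q)$. With $y_{ij}:=q^n\pi_q(w_{ij})$ we get
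\begin{equation}\label{35}
q^nA_i+(q^nB_j-y_{ij})\subset K_q+[-\eps,\eps].
\end{equation}
Since the pieces are far apart, $w_{ij}$ is injective in $i$ for fixed $j$, and in $j$ for fixed $i$.

Choosing one point in each piece gives $|\cI||\cJ|\le S_q(q^{-n})\le q^{\sigma n+o(n)}$. From \eqref{35} we get $ab\le S_q(\eps)\le\eps^{-\sigma}e^{o(n)}$. Comparing with \eqref{34}, we see that
\begin{equation}\label{36}
|\cI||\cJ|\ge q^{\sigma n-o(n)}\quad\text{and}\quad ab\ge S_q(\eps)e^{-o(n)}.
\end{equation}

\medskip\emph{Step 2: there are few carries.} Put
\[
Y_i:=\bigcup_{j\in\cJ}(q^nB_j-y_{ij}).
\]
By \eqref{35}, $q^nA_i+Y_i\subset K_q+[-\eps,\eps]$. Thus $Y_i$ lies in a translate of $K_q+[-\eps,\eps]$, and its $\eps$-separated subsets have at most $S_q(\eps)/a$ points. By \eqref{36}, it can be covered by $be^{o(n)}$ intervals of length $\eps$.

Fix $i,i'\in\cI$ and let $Z:=\set{y_{ij}-y_{i'j}:j\in\cJ}$. For $z=y_{ij}-y_{i'j}$, the set $(Y_i+z)\cap Y_{i'}$ contains the $\eps$-separated set $q^nB_j-y_{i'j}$. By \eqref{23}, distinct vectors $w_{ij}-w_{i'j}\in\ZZ^n$ give elements of $Z$ at distance at least $\eps$. Lemma~\ref{l25} now yields, uniformly in $i$ and $i'$,
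\begin{equation}\label{37}
|\set{w_{ij}-w_{i'j}:j\in\cJ}|\le e^{o(n)}.
\end{equation}

\medskip\emph{Step 3: passage to digits.} Fix $i_0\in\cI$. Choose $i\in\cI$ and $j\in\cJ$ uniformly and independently, and put
\[
u:=w_{i_0j},\qquad v:=w_{ij}-w_{i_0j}.
\]
Then $u$ determines $j$, and $(u,v)$ determines $(i,j)$. By \eqref{37}, $H(v)\le\log|\cI|+o(n)$. Hence
\[
H(u,v)=\log(|\cI||\cJ|)\quad\text{and}\quad\MI(u;v)=o(n).
\]

We remove the remaining dependence by conditioning, as in the ``wringing'' method of information theory \cite{Ah}. Fix $\ell$ and cut $u,v$ into consecutive blocks $u^t,v^t$ of length $\ell$, leaving a remainder of fewer than $\ell$ digits. Let $F_t$ consist of the blocks of $u$ and $v$ preceding the $t$-th. We always have $u^t+v^t\in W_\ell(q)$. Applying Lemmas~\ref{l24} and \ref{l31} to the conditional laws, we obtain
\[
H(u^t,v^t\mid F_t)\le(\tau(q)+\eta_\ell)\ell\log q+C_\ell\MI(u^t;v^t\mid F_t),
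\]
where $\eta_\ell\to0$ as $\ell\to\infty$. By the chain rule, $\sum_t\MI(u^t;v^t\mid F_t)\le\MI(u;v)=o(n)$. Summing over $t$ and using \eqref{36}, we get $\sigma\le\tau(q)+\eta_\ell$. Finally let $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t13}}\label{s4}

The inequality $\tau<s_M$ is part of Lemma~\ref{l31}. In a countable compact set the isolated points are dense, and an isolated expansion has a tail that is a unique expansion. Thus, if $(x,q)\in\bfu_{\aleph_0}$, then $x$ has infinitely many expansions with a tail in $V_q\cup\set{0^\infty,M^\infty}$.

By the countable stability of Hausdorff dimension, it suffices to prove the following two lemmas.

\begin{lemma}\label{l41}
If $s>\tau(q_*)$, then $\dim_H\bfu_{\aleph_0}(Q\cap E)\le s$ for some neighborhood $Q$ of $q_*$.
\end{lemma}

\begin{proof}
Since $s>D(q_*)$, by \eqref{22} there are $q_1<q_*$ and $\ell$ such that $|W_\ell(q_*)|\le q_1^{s\ell}$. By compactness, $W_\ell(q)\subset W_\ell(q_*)$ for all $q$ in some neighborhood $Q\subset(q_1,\infty)$ of $q_*$. Hence $\bigcup_{q\in Q}V_q$ has $O(q_1^{sn})$ prefixes of length $n$.

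Fix a word $w$, and consider the points $(\pi_q(wc),q)$ with $c\in V_q\cup\set{0^\infty,M^\infty}$. Those with $q$ in a subinterval of $Q$ of length $r$ can be covered by $O(r^{-s})$ discs of radius $O(r)$. By Lemma~\ref{l23}, those with $q\in Q\cap E$ form a set of dimension at most $s$. There are only countably many words $w$.
\end{proof}

\begin{lemma}\label{l42}
If $q_*\notin E$ and $s'>\tau(q_*)$, then $\dim_H\bfu_{\aleph_0}(Q\setminus E)\le s'$ for some neighborhood $Q$ of $q_*$.
\end{lemma}

\begin{proof}
Fix $s\in(\tau(q_*),s')$ and a compact interval $Q_0$ that is a neighborhood of $q_*$ in $Q_M\cap[\varphi,\infty)$. Let $\kappa_0:=\min_{Q_0}\kappa$, and let $\gamma$ be the constant of Lemma~\ref{l22} for $Q_0$. The constants $C_1,C_2\ge1$ appearing in Step 2 depend only on $Q_0$.

By Proposition~\ref{p32} we may fix $L$ so large that $\delta:=q_*^{-L}$ satisfies
\begin{equation}\label{41}
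\log\bigl(C_2S_{q_*}(C_1\delta)\bigr)+1\le sL\log q_*.
\end{equation}
Choose a smaller compact neighborhood $Q=[q_-,q_+]$ of $q_*$ such that $s\log q_*\le s'\log q_-$ and, for all $q\in Q$,
\begin{equation}\label{42}
\delta/2\le q^{-L}\le2\delta\quad\text{and}\quad K_q\subset K_{q_*}+[-\delta,\delta].
\end{equation}
The inclusion is possible by compactness.

\medskip\emph{Step 1: reduction to finitely many branches.} Fix $k\in\NN$. Consider words $p^0,\ldots,p^k$ of a common length such that $p^j$ first differs from $p^0$ at place $r_j$, where $r_{j+1}\ge r_j+L$. Let $\Omega$ be the compact set of all $\omega=(q,c^0,\ldots,c^k)$ with
\[
q\in Q,\qquad c^j\in p^jV_q\ \ (0\le j\le k),\qquad\pi_q(c^0)=\cdots=\pi_q(c^k)=:x.
\]
By Lemma~\ref{l21}, the map $\omega\mapsto(x,q)$ is a homeomorphism of $\Omega$ onto a plane set $F$.

The countably many sets $F$ cover $\bfu_{\aleph_0}(Q\setminus E)$. To see this, let $(x,q)$ belong to the latter set. At most one expansion of $x$ is eventually constant: two of them would give, after multiplication by $q-1$, a polynomial violating \eqref{23}. Hence $x$ has a sequence of distinct expansions, each with a tail in $V_q$, converging to an expansion outside the sequence. Pass to a subsequence whose places of first difference from the limit increase by at least $L$ at each step. Its first $k+1$ terms may be taken as $c^1,\ldots,c^k,c^0$.

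It is therefore enough to prove that
\begin{equation}\label{43}
\dim_HF\le\frac{s\log q_*+C\log(M+1)/k}{\log q_-},
\end{equation}
with $C$ depending only on $L$ and $M$.

Let $0<d<\dim_HF$. By Frostman's lemma, $F$ carries a probability measure giving mass $O(r^d)$ to each disc of radius $r$. We regard $q,c^0,\ldots,c^k$ as random variables for this measure, and we average entropies over scales, in the spirit of \cite{HoS}.

Let $X_n:=c^0_1\ldots c^0_n$. Let $Y_n$ be the largest half-open dyadic interval containing $q$ and satisfying $|Y_n|\le(\sup Y_n)^{-n}$. These intervals form nested partitions, and $q^{-n}/4\le|Y_n|\le q^{-n}$ for large $n$. In particular, given $X_n$ and $Y_m$, each of $X_{n+L}$ and $Y_{m+L}$ takes at most $4(M+1)^L$ values.

\medskip\emph{Step 2: each branch gives a sumset.} We claim that, for $1\le j\le k$, large $n$ and $m:=n-r_j$,
\begin{equation}\label{44}
H(X_{n+L},Y_{m+L}\mid X_n,Y_m)\le sL\log q_*+C\MI(X_{n+L};Y_{m+L}\mid X_n,Y_m).
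\end{equation}
Fix an atom of $(X_n,Y_m)$ and a point $\hat\omega=(\hat q,\hat c^0,\ldots,\hat c^k)$ in it. Below, $\omega$ ranges over this atom, and $o(1)$ refers to $n\to\infty$, uniformly in the atom, in $\hat\omega$ and in $\omega$. We have $|q-\hat q|\le\hat q^{-m}$ and $q^n/\hat q^n=1+o(1)$.

Put
\[
f_\omega(t):=\pi_t(c^j)-\pi_t(c^0),\qquad a(\omega):=\hat q^n\bigl(\pi_{\hat q}(c^0)-\pi_{\hat q}(\hat c^0)\bigr).
\]
Since $\pi_{\hat q}(\hat c^j)=\pi_{\hat q}(\hat c^0)$, we have
\begin{equation}\label{45}
\hat q^n\bigl(\pi_{\hat q}(c^j)-\pi_{\hat q}(\hat c^j)\bigr)=a(\omega)+\hat q^nf_\omega(\hat q).
\end{equation}
Here $|a(\omega)|\le2$. Moreover, $f_\omega(q)=0$ gives $f_\omega(\hat q)=(f_\omega'(q)+o(1))(\hat q-q)$. By Lemma~\ref{l22}, the right side of \eqref{45} is at most $2+2/\gamma$ in absolute value for large $n$.

The tails in $V_q$ have values in base $\hat q$ within $o(1)$ of $[\kappa(\hat q),1]$. Hence, as in Lemma~\ref{l21}, if $c^j$ and $\hat c^j$ first differ at place $t$, their values in base $\hat q$ differ by at least $\kappa_0\hat q^{-t}/2$. It follows that $c^j$ and $\hat c^j$ share their first $n-\nu$ digits, where $\nu$ depends only on $Q_0$.

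Consequently $f_\omega'(q)=f'_{\hat\omega}(\hat q)+o(1)$. The right side of \eqref{45} thus equals $a(\omega)+b(\omega)+o(1)$, where
\[
b(\omega):=\hat q^nf_{\hat\omega}'(\hat q)(\hat q-q).
\]
The left side equals $\hat q^\nu\bigl(\pi_{\hat q}(T^{n-\nu}c^j)-y\bigr)$, where $y:=\pi_{\hat q}(T^{n-\nu}\hat c^j)$. Since $T^{n-\nu}c^j\in V_q$, we infer from \eqref{42} that, for large $n$,
\begin{equation}\label{46}
y+\hat q^{-\nu}a(\omega)+\hat q^{-\nu}b(\omega)\in K_{q_*}+[-2\delta,2\delta].
\end{equation}

Now $X_{n+L}$ determines $a$ up to $O(\delta)$. Distinct values of $X_{n+L}$ give values of $a$ at distance at least $\kappa_0\delta/4$, by the same separation argument applied to $c^0$. By Lemma~\ref{l22}, $b$ is an affine function of $q$ mapping the possible intervals $Y_{m+L}$ onto disjoint intervals of length comparable with $\delta$. All implied constants depend only on $Q_0$.

Let $\mathcal X\times\mathcal Y$ be a rectangle in the support of the conditional law of $(X_{n+L},Y_{m+L})$. Choose one value of $y+\hat q^{-\nu}a$ for each element of $\mathcal X$, and one value of $\hat q^{-\nu}b$ for each element of $\mathcal Y$. By \eqref{46}, the resulting sets have their sum in $K_{q_*}+[-C_1\delta,C_1\delta]$. Keeping a fixed proportion of the points of each set makes them $C_1\delta$-separated. Hence
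\[
|\mathcal X||\mathcal Y|\le C_2S_{q_*}(C_1\delta).
\]
Applying Lemma~\ref{l24} and \eqref{41} on each atom and averaging, we obtain \eqref{44}.

\medskip\emph{Step 3: summation.} For fixed $n$, the function
\[
\psi(m):=H(X_{n+L}\mid X_n,Y_m)
\]
is nonincreasing, with values in $[0,L\log(M+1)]$. The mutual information in \eqref{44} equals $\psi(n-r_j)-\psi(n-r_j+L)$. The intervals $[n-r_j,n-r_j+L]$ do not overlap, so these $k$ quantities have sum at most $L\log(M+1)$.

Summing \eqref{44} over $j$ and over the large multiples $n<N$ of $L$, where $L$ divides $N$, we get
\[
\sum_{j=1}^kH(X_N,Y_{N-r_j})\le N\bigl(ks\log q_*+C\log(M+1)\bigr)+O(1).
\]
Each atom of $(X_N,Y_{N-r_j})$ has diameter $O(q_-^{-N})$ in the plane. Hence each term on the left is at least $dN\log q_--O(1)$. Letting $N\to\infty$ proves \eqref{43}.
\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s5}

Here $M=1$ and $\tau=D$. The upper bounds follow from Theorem~\ref{t13}, because projection does not increase dimension. It remains to bound the dimension of $\cB_{\aleph_0}\cap(1,t]$ from below.

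Let $\uu$ be the set of bases in $(1,2]$ in which $1$ has a unique expansion. We use two known facts.
\begin{itemize}
\item The function $D(q)\log q$ is constant on each component of $(1,2]\setminus\uuu$ \cite{KKL}.
\item The set $\uuu\setminus\uu$ is dense in $\uuu$. For $q_0\in\uuu\setminus\uu$, the quasi-greedy expansion $\alpha$ of $1$ is periodic, and $(1-\alpha_i)<T^j\alpha\le\alpha$ lexicographically for all $j\ge0$ \cite{KL}.
\end{itemize}
(The quasi-greedy expansion of a positive number is its largest expansion with infinitely many nonzero digits.)

Suppose that the maximum of $D$ on $(1,t]$ is positive and attained at $p$. By the first fact and the continuity of $D$, the point $p$ is a limit from the left of points of $\uuu$; otherwise $D$ would be larger just to the left of $p$. By density and continuity, it suffices to prove that
\[
\dim_H\bigl(\cB_{\aleph_0}\cap(1,q_0)\bigr)\ge D(q_0)\quad\text{for }q_0\in\uuu\setminus\uu.
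\]

Let $m$ be the least period of $\alpha$. Since $T^{m-1}\alpha\le\alpha\ne1^\infty$, we have $\alpha_m=0$. The characterization and strict monotonicity of quasi-greedy expansions \cite[Proposition 2.2]{DVK} show that, for $q=q_0$,
\[
\pi_q(T^j\alpha)>\kappa\ \text{ for all }j,\qquad\pi_q(T^j\alpha)<1\ \text{ if }m\nmid j.
\]
These finitely many inequalities persist on an interval $[q_1,q_0]$ with $\varphi<q_1<q_0$.

Take $q_2\in(\varphi,q_1)$, and fix $L$ with $\pi_{q_1}(\alpha)>1+2q_1^{-L}$. For each $b\in V_{q_2}$, the intermediate value theorem gives $q=q(b)\in(q_1,q_0)$ such that
\begin{equation}\label{51}
\pi_q(\alpha)=1+\pi_q(0^Lb).
\end{equation}
Since $q>q_2$, all tails of $b$ have values in $(\kappa,1)$ in base $q$. By \eqref{21}, $0^Lb$ is a unique expansion. Again by \eqref{21}, the expansions of $\pi_q(\alpha)$ are exactly $\alpha$ and
\[
(\alpha_1\ldots\alpha_m)^j\alpha_1\ldots\alpha_{m-1}1\,0^Lb,\qquad j\ge0.
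\]
This is the ``ladder'' pattern of Sidorov \cite{Si}. Thus $q(b)\in\cB_{\aleph_0}$.

If $b$ and $b'$ first differ at place $n$, then \eqref{51} and Lemma~\ref{l21} give $|q(b)-q(b')|\ge C^{-1}q_0^{-n}$. Hence $q(b)\mapsto\pi_{q_2}(b)$ is a H\"older map onto $K_{q_2}$, with exponent $\log q_2/\log q_0$. The bases $q(b)$ therefore form a set of dimension at least $D(q_2)\log q_2/\log q_0$. We conclude by letting $q_1,q_2\to q_0$. \qed

\section{Proof of Theorem~\ref{t11}}\label{s6}

\begin{proof}[Proof of {\rm (ii)}]
Apply Theorem~\ref{t13} to the sets $\set{q\in Q_M:\tau(q)\le s_M-1/n}$. It shows that $\bfu_{\aleph_0}(Q_M)$ is a countable union of sets of dimension less than $s_M$. This gives the assertion on the measure and the upper bound for the dimension.

For the lower bound we add shifted copies of an expansion of $1$ without carries, an idea going back to \cite{EJ}. Put $m_1:=\lfloor M/2\rfloor$ and $m_2:=M-m_1$, so that $(m_1+1)(m_2+1)=(M+1)^{s_M}$. Fix $\ell\in\NN$, and put $p:=\ell+3$ and $N:=2p$.

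Let $b$ be any concatenation of blocks $v010$ with $v\in\set{0,\ldots,m_2}^\ell$. Let $c$ be any concatenation of blocks $u001$ with $u\in\set{0,\ldots,m_1}^\ell$, with the word $0^N$ inserted after the $j^2$-th block for every $j\ge1$. Define $q\in Q_M$ and $x$ by
\[
\pi_q(M^Nb)=1,\qquad x:=\pi_q(c).
\]
Then $q>\varphi$. From $(1+\kappa)(1-q^{-N})<1$ we get $\kappa<2q^{-2p}$. Since $q^p>4$, every digit sequence $d$ satisfies
\begin{equation}\label{61}
\begin{aligned}
\pi_q(d)&\le1-q^{-p}/2&&\text{if one of }d_1,\ldots,d_p\text{ is zero},\\
\pi_q(d)&>\kappa&&\text{if one of }d_1,\ldots,d_p\text{ is positive}.
\end{aligned}
\end{equation}

By \eqref{21} and \eqref{61}, another expansion of $x$ can leave $c$ only at a place $n$ immediately preceding an inserted word $0^N$. Its $n$-th digit is then $0$, and its remainder is
\[
1+\pi_q(T^nc)=\pi_q\bigl(M^N(b+T^{n+N}c)\bigr),
\]
where the addition is digitwise. The sequence $b+T^{n+N}c$ consists of blocks $(u+v)011$ and $v010$. Its digits are thus at most $M$, and any $p$ consecutive digits include a $0$ and a $1$. By \eqref{21} and \eqref{61}, this remainder has exactly one expansion. So exactly one expansion leaves $c$ at each such place, and $(x,q)\in\bfu_{\aleph_0}$.

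Let $(b',c')$ be a second couple, giving the point $(x',q')$. If $b$ and $b'$ first differ at place $n$, then \eqref{61} gives
\[
|\pi_q(M^Nb)-\pi_q(M^Nb')|\ge q^{-N-n-p}/2.
\]
The left side equals $|\pi_{q'}(M^Nb')-\pi_q(M^Nb')|=O(|q-q'|)$. Similarly, if $c$ and $c'$ first differ at place $n$, then
\[
q^{-n-p}/2\le|\pi_q(c)-\pi_q(c')|\le|x-x'|+O(|q-q'|).
\]
In both cases the two points are at distance at least $C^{-1}(M+1)^{-n}$.

Choose all the words $u$ and $v$ uniformly and independently. Then each couple of prefixes of length $n$ has probability at most $(M+1)^{-s_M\ell n/p+o(n)}$. By the mass distribution principle,
\[
\dim_H\bfu_{\aleph_0}(Q_M)\ge\frac{\ell}{\ell+3}\,s_M.
\]
Now let $\ell\to\infty$.
\end{proof}

For finite $k$ we need the following lemma.

\begin{lemma}\label{l61}
Fix $k$ and a large integer $L$. If $q<M+1$ is close enough to $M+1$, then for all $t_0,\ldots,t_{k-1}\in[-1/4,1/4]$ the set of $y\in[1/3,2/3]$ such that $y+t_j\in\uu_q$ for every $j$ has dimension at least $1-1/L$.
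\end{lemma}

\begin{proof}
Put $\rho:=1/(8k)$. Call a closed interval $\Delta$ of length $\rho q^{-nL}$ \emph{good} if, for each $j$, we have $\Delta+t_j\subset J_q$ and all expansions of all points of $\Delta+t_j$ start with the same word $w^j$ of length $nL$. The interval $[1/2,1/2+\rho]$ is good, with $n=0$.

Let $Z$ be the set of points having two expansions that differ in the first $L$ places. As $q\to M+1$, the set $Z$ lies in an arbitrarily small neighborhood of $(M+1)^{-L}\ZZ$.

Inside a good interval $\Delta$ take $\lfloor q^L\rfloor$ nonoverlapping subintervals of length $\rho q^{-(n+1)L}$. Each map $y\mapsto q^{nL}(y+t_j-\pi_q(w^j))$ sends $\Delta$ onto an interval of length $\rho$ in $J_q$. By connectedness, a subinterval is good if its $k$ images avoid $Z$. This excludes at most $2k(\rho(M+1)^L+2)$ subintervals, so at least $(M+1)^L/2$ good ones remain.

Iterating, we obtain a compact set of points $y$ as required. By the mass distribution principle, its dimension is at least $\log((M+1)^L/2)/(L\log q)\ge1-1/L$.
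\end{proof}

\begin{proof}[Proof of {\rm (i)}]
We work near multinacci bases, as in \cite{Si} and \cite{BB}. Let $n(x)$ denote the number of expansions of $x$ in base $q$. We have $n(x)=n(1+\kappa-x)$ and
\[
n(x)=n(qx)\ \text{ if }0\le qx<1,\qquad n\Bigl(\frac{1+y}q\Bigr)=n(y)+n(1+y)\ \text{ if }0\le y\le\kappa.
\]

Let $q_N\in Q_M$ be the solution of $\pi_q(M^N)=1$. Then $q_N\to M+1$, and the function $e(q):=q^N\kappa-1-\kappa$ vanishes at $q_N$. Fix $N$ so large that, near $q_N$, Lemma~\ref{l61} applies and $\kappa<1/3$. For $y\in[1/3,2/3]$ put
\[
z_0:=y,\qquad z_j:=q^{-N}(z_{j-1}+e(q))\quad(1\le j\le k).
\]
Then $q^{jN}z_j=y+t_j$, where $t_j$ depends only on $q$ and vanishes at $q_N$. For all $q$ in an interval around $q_N$ we therefore have $|t_j|\le1/4$, $q^{N-1}\kappa<1$, and $0<z_j<\kappa$ for $1\le j\le k$. Hence, for these $j$,
\[
n(1+z_j)=n(\kappa-z_j)=n\bigl(q^{N-1}(\kappa-z_j)\bigr)=n\Bigl(\frac{1+\kappa-z_{j-1}}q\Bigr).
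\]
The last expression equals $n(z_0)$ if $j=1$, and $n(1+z_{j-1})+n(z_{j-1})$ if $j\ge2$. Thus
\[
n(1+z_k)=\sum_{j=0}^{k-1}n(z_j)=\sum_{j=0}^{k-1}n(y+t_j).
\]
Since $z_k$ is a nonconstant affine function of $y$, Lemma~\ref{l61} shows that the sections of $\bfu_k$ over this interval of bases have dimension at least $1-1/L$. By \cite[Corollary 7.12]{F}, $\dim_H\bfu_k(Q_M)\ge2-1/L$. Now let $L\to\infty$.

Finally, let $(x,q)$ belong to the closure of $\bfu_k(Q_M)$, with $q\in Q_M$. Suppose that $x$ has $k+1$ expansions, none of them ending with $0^\infty$ or $M^\infty$. Then, for some $r$, the point $x$ is interior to $\pi_q(w)+q^{-r}J_q$ for $k+1$ different words $w$ of length $r$. This persists near $(x,q)$, which is a contradiction.

So $x$ has at most $k$ expansions, or an expansion ending with $0^\infty$ or $M^\infty$. In either case some tail of some expansion of $x$ is a unique expansion. Apart from the lines $q=M$ and $q=M+1$, the closure is thus covered by the countably many images of $\bfu_1(Q_M)$ under the smooth maps $(y,q)\mapsto(\pi_q(w)+q^{-|w|}y,q)$. These images are null sets by \cite[Theorem 1.1]{DVK}.
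\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
The integer bases contribute only a null set. The assertion now follows from (i) and (ii), because $s_M<2$ and $s_M\to2$.
\end{proof}

\begin{remark}
Two questions remain open here. For $M\ge2$ we have not determined the dimension of $\bfu_{\aleph_0}((M,t])$ when $t<M+1$; Theorem~\ref{t13} gives only an upper bound. We also do not know whether the closure of $\bfu_{\aleph_0}$ is a null set.
\end{remark}

\end{document}
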